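\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\U{{\bf u}}
\def\CC{\mathcal{C}}
\def\LL{\mathcal{L}}
\def\OO{\mathcal{O}}
\def\phi{\varphi}
\def\eps{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{On Leray's Problem for Generalized Newtonian Fluids\\
in Slowly Varying Channels with Arbitrary Flux}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider steady plane flows of a fluid whose viscosity depends smoothly on the shear
rate. We assume that the shear stress is an increasing, unbounded function of the shear
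rate and that the dissipation has positive second derivative. Both shear-thinning and
shear-thickening fluids are included. We prove that the linearization at the Poiseuille flow
is invertible for every nonzero flux. As a consequence, for every such flux, Leray's problem
has a locally unique solution in all channels whose walls vary slowly enough, with no
smallness condition on the total distortion. In the outlets this solution tends exponentially
to the Poiseuille flows. We also show that all neutral and unstable plane waves travel
downstream. The proofs rest on an exact identity for the non-Newtonian Orr-Sommerfeld
equation.
\end{abstract}

\section{Introduction}

Let a viscous fluid be driven, with a prescribed flux $\Phi$, through a plane channel that
ends in two straight outlets. Leray's problem asks for a steady motion that approaches, in
each outlet, the Poiseuille flow carrying that flux; see \cite[Chapter XIII]{G}. For the
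Navier-Stokes equations, Amick \cite{A1,A2} solved it when $|\Phi|$ is below a threshold.
Ladyzhenskaya \& Solonnikov \cite{LS} found solutions for all $\Phi$, but identified their
behavior at infinity only for small flux.

The same question is natural for \emph{generalized Newtonian} fluids, whose viscosity is a
function of the shear rate. Maru\v{s}i\'c-Paloka \cite{MP} treated Leray's problem for
power-law fluids with small flux. Dias \& Santos \cite{DS} extended the existence theory of
\cite{LS} to shear-thickening fluids and arbitrary flux. These works use energy estimates.
Such estimates give information on convergence to the Poiseuille flow only as long as
viscosity dominates the inertial terms.

To go further, one must first know that the Poiseuille flow is \emph{nondegenerate}, that
is, that the steady linearized equations have no bounded solution with zero flux other than
zero. For Newtonian fluids this question was studied by Rabier \cite{R}. It was answered for
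all fluxes by Galdi, Gazzola, Korobkov, Ren \& Sperone \cite{GGKRS}, who developed an
argument of McLeod \cite[Chapter 10]{HM}. For a nonconstant viscosity the question has, to
our knowledge, remained open outside the range of the energy method.

Our objective is to answer it for a large class of fluids, and to deduce the solvability of
Leray's problem, for an \emph{arbitrary} flux, in slowly varying channels.

We now formulate the problem. Let $\mathbf D$ be the symmetric part of $\nabla\U$, and let
$\gamma=(2\,\mathbf D:\mathbf D)^{1/2}$ be the shear rate. The viscosity is
$\mu(\gamma)=m(\gamma^2)$ with $m\in C^\infty([0,\infty))$. The shear stress and the
dissipation in a simple shear are
$$
\tau(\gamma)\doteq\gamma\,\mu(\gamma),\qquad W(\gamma)\doteq\gamma\,\tau(\gamma),
\qquad \gamma\in\R .
$$
Throughout the paper we assume
\begin{equation}\label{H}
\tau'>0\ \text{ on }\R,\qquad \lim_{\gamma\to+\infty}\tau(\gamma)=+\infty,\qquad
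W''>0\ \text{ on }\R .
\end{equation}
These conditions hold for the Carreau law
\begin{equation}\label{carreau}
\mu(\gamma)=\mu_\infty+\mu_1(1+\lambda^2\gamma^2)^{\frac{r-2}{2}},
\qquad \mu_\infty\ge0,\quad \mu_1,\lambda>0,
\end{equation}
with any exponent $r>18/17$, and for the Prandtl-Eyring and Powell-Eyring laws; see
Remark~\ref{examples}. The channel is
\begin{equation}\label{channel}
\CC=\{(x,y)\in\R^2:\ |y-h(x)|<d(x)\},\qquad h,d\in C^4(\R),\qquad 0<d_0\le d(x)\le d_1 ,
\end{equation}
and its rate of variation is measured by
$$
\eps\doteq\max_{1\le j\le4}\ \sup_{x\in\R}\big(|h^{(j)}(x)|+|d^{(j)}(x)|\big).
$$
We say that $\CC$ has \emph{straight outlets} if, for some $\ell\in\mathbb N$, the functions
$h'$ and $d$ are constant on each of the half-lines $x\le-\ell$ and $x\ge\ell$. Any such
channel can be given an arbitrarily small $\eps$ by stretching it in the $x$-direction. With
unit density, the velocity $\U=(u_1,u_2)$ and the pressure $p$ satisfy
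\begin{equation}\label{NS}
\left\{\begin{array}{ll}
-\nabla\cdot\big(2\mu(\gamma)\mathbf D\big)+(\U\cdot\nabla)\U+\nabla p=\mathbf 0,\qquad
\nabla\cdot\U=0 &\text{in }\CC,\\[4pt]
\U=\mathbf 0 &\text{on }\partial\CC,\\[4pt]
\displaystyle\int_{h(x)-d(x)}^{h(x)+d(x)}u_1(x,y)\,dy=\Phi &\text{for all }x\in\R.
\end{array}\right.
\end{equation}
Up to a reflection, a nonzero flux may be taken positive. For \emph{every} $\Phi>0$ we prove
the following.
\begin{itemize}
\item[(1)] Every neutral or growing plane wave on the Poiseuille flow has a strictly positive
phase speed; see Theorem~\ref{waves}.
\item[(2)] The steady linearization at the Poiseuille flow is an isomorphism, both in Sobolev
spaces and in their uniformly local versions; see Theorems~\ref{L2} and~\ref{local}.
\item[(3)] If $\eps$ is below a constant depending only on $\mu,\Phi,d_0,d_1$, then
\eqref{NS} has exactly one solution near the local Poiseuille profile. In straight outlets it
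converges exponentially to the Poiseuille flows; see Theorem~\ref{leray}. The ratio
$d_1/d_0$ and the displacement of the axis may be arbitrarily large.
\item[(4)] In a straight outlet of \emph{any} channel, a solution that stays close to the
Poiseuille flow converges to it exponentially; see Corollary~\ref{outlet}.
\end{itemize}
We stress that (3) is not a solution of Leray's problem in full generality, since the
admissible $\eps$ depends on $\Phi$. The case of an arbitrary channel and a large flux is
not settled here, even for constant $\mu$. Pure power laws, whose viscosity vanishes or
blows up at $\gamma=0$, are not covered either.

We use the device of McLeod in the form given in \cite{GGKRS}: the perturbation of the stream
function is divided by the velocity profile $U$, and the quotient serves as a test function.
This eliminates the inertial terms, but it may destroy the sign of the viscous ones. In the
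Newtonian case the sign survives because $U''$ is a negative constant. Here $U''$ is not
constant, and the linearized operator contains two different variable viscosities, the
tangent one $a=\tau'(U')$ and the secant one $b=\mu(U')$. The new observation is that the
balance of momentum of the basic flow ties both of them to the pressure drop $G$:
\begin{equation}\label{two}
a\,U''=-G,\qquad b\,U'=-G\,y .
\end{equation}
Owing to these relations, all the lower-order viscous terms combine into a single one, with
coefficient $G\,W''(U')/\tau'(U')$.

The paper is organized as follows. In Section~\ref{sec2} we introduce the stream function and
the Poiseuille flow. Section~\ref{sec3} contains the basic identity and the proof of (1).
Property (2) is proved in Sections~\ref{sec4} and~\ref{sec5}, the latter also allowing a
slowly varying width. In Section~\ref{sec6} we turn to the nonlinear problem and prove (3)
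and (4).

\section{The stream function and the Poiseuille flow}\label{sec2}

Write $\U=(\psi_y,-\psi_x)$ and $\Box\doteq\partial_y^2-\partial_x^2$. Then
$\gamma^2=(\Box\psi)^2+4\psi_{xy}^2$. The tensor $2\mu\mathbf D$ has diagonal entries
$\pm2\mu\psi_{xy}$ and off-diagonal entries $\mu\,\Box\psi$. Since $\CC$ is simply connected,
we may eliminate the pressure, and \eqref{NS} is equivalent to
\begin{equation}\label{psi}
\left\{\begin{array}{ll}
\Box\big(\mu(\gamma)\Box\psi\big)+4\big(\mu(\gamma)\psi_{xy}\big)_{xy}
-\psi_y\Delta\psi_x+\psi_x\Delta\psi_y=0 &\text{in }\CC,\\[4pt]
\psi=\pm\Phi/2,\qquad \nabla\psi=\mathbf 0 &\text{for }y=h(x)\pm d(x).
\end{array}\right.
\end{equation}

Consider first the strip $|y|<d$, with $d$ constant. By \eqref{H}, $\tau$ is an odd
diffeomorphism of $\R$. A parallel flow $(U(y),0)$ solves the equations if and only if
$\tau(U')=\kappa-Gy$ for some constants $\kappa,G$. The no-slip condition gives
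$\int_{-d}^dU'dy=0$, which forces $\kappa=0$. Thus
\begin{equation}\label{pois}
\tau\big(U'(y)\big)=-Gy,\qquad U(y)=\int_{|y|}^d\tau^{-1}(Gs)\,ds,\qquad
\Phi=2\int_0^d s\,\tau^{-1}(Gs)\,ds .
\end{equation}
The last integral has positive derivative with respect to $G$, and it ranges over all of
$\R$. Hence each $\Phi>0$ determines exactly one $G>0$, which depends smoothly on $d$. The
corresponding \emph{Poiseuille profile} $U=U_d$ is smooth, is positive in $(-d,d)$, and has
simple zeros at $\pm d$, where $\mp U'(\pm d)>0$.

The functions
$$
a(y)\doteq\tau'\big(U'(y)\big),\qquad b(y)\doteq\mu\big(U'(y)\big)
$$
are smooth and positive on $[-d,d]$. The second relation in \eqref{two} is
\eqref{pois}$_1$, and the first one is its derivative. Moreover,
$$
(aU')'=\big(\tau'(U')+U'\tau''(U')\big)U''=-G\,\frac{\tau'(U')+U'\tau''(U')}{\tau'(U')} .
$$
Since $W''(\gamma)=2\tau'(\gamma)+\gamma\tau''(\gamma)$, we infer from \eqref{H} that
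\begin{equation}\label{K}
K\doteq G-(aU')'=G\,\frac{W''(U')}{\tau'(U')}>0\qquad\text{on }[-d,d].
\end{equation}

At the Poiseuille flow we have $\Box\psi=U'$ and $\psi_{xy}=0$. Therefore the variations of
$\mu\,\Box\psi$ and of $\mu\,\psi_{xy}$ in a direction $\phi$ are $a\,\Box\phi$ and
$b\,\phi_{xy}$. The linearization of \eqref{psi} is the case $\varrho=1$ of
\begin{equation}\label{L}
L^\varrho\phi\doteq\Box(a\,\Box\phi)+4(b\,\phi_{xy})_{xy}
-\varrho\,\big(U\Delta\phi_x-U''\phi_x\big).
\end{equation}
The parameter $\varrho\in[0,1]$ will be used in a continuity argument.

\begin{remark}\label{examples}\rm
For $W(\gamma)=\gamma^2(1+\gamma^2)^{(r-2)/2}$ one computes
$$
W''(\gamma)=(1+\gamma^2)^{\frac{r-6}{2}}\big[\,2+(5r-6)\gamma^2+r(r-1)\gamma^4\,\big].
$$
The bracket is positive if $r\ge6/5$. It is also positive if $18/17<r<2$, because its
discriminant as a polynomial in $\gamma^2$ is $(17r-18)(r-2)$. The first two conditions in
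\eqref{H} hold for all $r>1$. Since \eqref{H} is preserved by rescaling $\gamma$ and by
positive linear combinations, the claim on \eqref{carreau} follows. For the Prandtl-Eyring
law $\tau(\gamma)=\operatorname{arsinh}\gamma$ we have
$W''=(2+\gamma^2)(1+\gamma^2)^{-3/2}>0$. The Powell-Eyring law is obtained by adding a
Newtonian term.
\end{remark}

\section{A non-Newtonian Orr-Sommerfeld equation}\label{sec3}

The linearized evolution equation is $\Delta\phi_t=L^1\phi$. A wave
$\phi(y)e^{i\alpha(x-ct)}$, with $\alpha\in\R$ and $c\in\mathbb C$, solves it if and only if
$\OO\phi=0$ for $\varrho=1$, where
\begin{equation}\label{OS}
\OO\phi\doteq\Big(\frac{d^2}{dy^2}+\alpha^2\Big)\big[a(\phi''+\alpha^2\phi)\big]
-4\alpha^2(b\phi')'-i\alpha\varrho\big[(U-c)(\phi''-\alpha^2\phi)-U''\phi\big].
\end{equation}
Equations of this type are used in numerical studies of the stability of shear-thinning
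flows; see, e.g., \cite{NBB}. In this section functions are complex-valued, and integrals are
taken over $I\doteq(-d,d)$.

\begin{proposition}\label{identity}
Let $\alpha\in\R$, $\Re c\le0$ and $\phi\in H^4(I)\cap H^2_0(I)$, and set
$\sigma\doteq\phi/(U-c)$. Then $\sigma\in H^3(I)\cap H^1_0(I)$, and
\begin{equation}\label{key}
\begin{aligned}
\Re\int(\OO\phi)\,\overline\sigma
={}&\int(U-\Re c)\Big(a\,|\sigma''+\alpha^2\sigma|^2+4\alpha^2b\,|\sigma'|^2\Big)
+\sum_{y=\pm d}a\,|U'|\,|\sigma'|^2\\
&+\int\Big(K+2\varrho\,\alpha\,(\Im c)\,(U-\Re c)\Big)
\big(|\sigma'|^2+\alpha^2|\sigma|^2\big).
\end{aligned}
\end{equation}
\end{proposition}

\begin{proof}
Put $V\doteq U-c$. If $c\ne0$, then $V$ does not vanish on $\overline I$, so that
$\sigma\in H^4(I)\cap H^2_0(I)$. If $c=0$, then $V=U$ has simple zeros at $\pm d$. The formula
$$
\frac{\phi(y)}{d-y}=-\int_0^1\phi'\big(y+t(d-y)\big)\,dt
$$
and its analogue at $-d$ show that $\sigma\in H^3(I)$, and
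$\sigma(\pm d)=\phi'(\pm d)/U'(\pm d)=0$. In both cases
\begin{equation}\label{bdry}
\sigma=0,\qquad \phi''\,\overline\sigma'=2U'|\sigma'|^2\qquad\text{at }y=\pm d .
\end{equation}
Indeed, $\phi''=V\sigma''+2U'\sigma'+U''\sigma$, and at the endpoints either $\sigma'$ or $V$
vanishes.

We begin with the inertial term. The last bracket in \eqref{OS} equals
$(V^2\sigma')'-\alpha^2V^2\sigma$. Hence its contribution to $\int(\OO\phi)\overline\sigma$ is
$$
i\alpha\varrho\int V^2\big(|\sigma'|^2+\alpha^2|\sigma|^2\big).
$$
Since $\Im V^2=-2(\Im c)(U-\Re c)$, the real part of this expression is the term containing
$\Im c$ in \eqref{key}.

Next, we integrate the viscous terms by parts and use \eqref{bdry}. Their contribution is
\begin{equation}\label{visc}
\int a(\phi''+\alpha^2\phi)(\overline\sigma''+\alpha^2\overline\sigma)
+4\alpha^2\int b\,\phi'\,\overline\sigma'-2\Big[aU'|\sigma'|^2\Big]_{-d}^{d}.
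\end{equation}
Here we substitute
$$
\phi''+\alpha^2\phi=V(\sigma''+\alpha^2\sigma)+2U'\sigma'+U''\sigma,
\qquad \phi'=V\sigma'+U'\sigma .
$$
The real parts of the two terms containing $V$ give the first integral on the right-hand side
of \eqref{key}. Three terms are left. For the first we have
\begin{align}
\Re\int2aU'\sigma'(\overline\sigma''+\alpha^2\overline\sigma)
&=\int aU'\big(|\sigma'|^2+\alpha^2|\sigma|^2\big)'\notag\\
&=\Big[aU'|\sigma'|^2\Big]_{-d}^d-\int(aU')'\big(|\sigma'|^2+\alpha^2|\sigma|^2\big).
\label{t1}
\end{align}
For the other two we use \eqref{two} and $\sigma(\pm d)=0$:
\begin{align}
\Re\int aU''\sigma(\overline\sigma''+\alpha^2\overline\sigma)
&=G\int\big(|\sigma'|^2-\alpha^2|\sigma|^2\big),\label{t2}\\
4\alpha^2\,\Re\int bU'\sigma\,\overline\sigma'
&=-2\alpha^2G\int y\,\big(|\sigma|^2\big)'=2\alpha^2G\int|\sigma|^2 .\label{t3}
\end{align}
The negative term in \eqref{t2} is compensated by \eqref{t3}. By \eqref{K}, the integrals on
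the right-hand sides of \eqref{t1}--\eqref{t3} add up to
$\int K(|\sigma'|^2+\alpha^2|\sigma|^2)$. Finally, the boundary terms in \eqref{visc} and
\eqref{t1} add up to $-[aU'|\sigma'|^2]_{-d}^d$. This is the sum in \eqref{key}, because
$\mp U'(\pm d)>0$.
\end{proof}

\begin{theorem}\label{waves}
Assume \eqref{H}, and let $\Phi>0$ and $\alpha>0$. If $\OO\phi=0$ has a nonzero solution
$\phi\in H^4(I)\cap H^2_0(I)$ with $\Im c\ge0$, then $\Re c>0$.
\end{theorem}

\begin{proof}
Suppose that $\Re c\le0$. Then the left-hand side of \eqref{key} vanishes, and every term on
its right-hand side is nonnegative. Since $K>0$, we obtain $\sigma\equiv0$, a contradiction.
\end{proof}

\begin{remark}\rm
The substitution $\phi=(U-c)\sigma$ is classical in the inviscid theory, where it leads to
Howard's semicircle theorem \cite{Ho}. For $\mu\equiv1$ and $c=0$ we have $K=2G$, and
\eqref{key} reduces, after an integration by parts, to the computation for the Poiseuille flow
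in \cite{HM,GGKRS}.
\end{remark}

\section{The linearized problem in the $L^2$-setting}\label{sec4}

From now on $\mu$, $\Phi$, $d_0$ and $d_1$ are fixed. All constants depend only on these
data, and $A\lesssim B$ means $A\le CB$ with such a constant $C$.

Let $d\in[d_0,d_1]$ be constant, and let $S_d\doteq\R\times(-d,d)$. The principal symbol of
$L^\varrho$ is
$$
a(\xi_2^2-\xi_1^2)^2+4b\,\xi_1^2\xi_2^2\ \ge\ \min\{a,b\}\,|\xi|^4 .
$$
Thus $L^\varrho$ is uniformly strongly elliptic, with smooth real coefficients that do not
depend on $x$. We use the classical regularity theory for the Dirichlet problem
\cite{ADN,LM} in the following form. If $\phi\in H^2_0(S_d)$ and $L^\varrho\phi\in L^2(S_d)$,
then $\phi\in H^4(S_d)$ and
\begin{equation}\label{adn}
\|\phi\|_{H^4(S_d)}\lesssim\|L^\varrho\phi\|_{L^2(S_d)}+\|\phi\|_{L^2(S_d)} .
\end{equation}
This follows by summing the local estimates up to the boundary over unit translates of a
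rectangle.

\begin{theorem}\label{L2}
Assume \eqref{H}. For every $\Phi>0$, the operator $L^1$ is an isomorphism from
$H^4(S_d)\cap H^2_0(S_d)$ onto $L^2(S_d)$. Moreover,
\begin{equation}\label{L2est}
\|\phi\|_{H^4(S_d)}\lesssim\|L^\varrho\phi\|_{L^2(S_d)}
\end{equation}
for all $\phi\in H^4(S_d)\cap H^2_0(S_d)$, $\varrho\in[0,1]$ and $d\in[d_0,d_1]$.
\end{theorem}

\begin{proof}
Let $\widehat\phi(\alpha,\cdot)$ be the Fourier transform of $\phi$ with respect to $x$. For
almost every $\alpha$ it belongs to $H^4(I)\cap H^2_0(I)$, and
$\widehat{L^\varrho\phi}=\OO\widehat\phi$ with $c=0$. By \eqref{K} and compactness, $K$ has a
positive lower bound, uniformly for $d\in[d_0,d_1]$. Hence the Poincar\'e inequality and
\eqref{key} give, for $\sigma=\widehat\phi/U$,
$$
\|\sigma\|^2_{L^2(I)}\lesssim\int_IK|\sigma'|^2
\le\|\OO\widehat\phi\|_{L^2(I)}\|\sigma\|_{L^2(I)} .
$$
Since $|\widehat\phi|\lesssim|\sigma|$, Plancherel's theorem yields
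$\|\phi\|_{L^2(S_d)}\lesssim\|L^\varrho\phi\|_{L^2(S_d)}$. Together with \eqref{adn}, this
proves \eqref{L2est}.

It remains to prove surjectivity. The quadratic form of $L^0$ on $H^2_0(S_d)$ satisfies
$$
\int_{S_d}\big(a(\Box\phi)^2+4b\,\phi_{xy}^2\big)
\gtrsim\int_{S_d}\big((\Box\phi)^2+4\phi_{xy}^2\big)
=\int_{S_d}(\Delta\phi)^2\gtrsim\|\phi\|^2_{H^2(S_d)} .
$$
By the Lax-Milgram theorem and \eqref{adn}, $L^0$ is onto. Since \eqref{L2est} is uniform in
$\varrho$, the method of continuity shows that $L^1$ is onto.
\end{proof}

\section{The linearized problem in the uniformly local setting}\label{sec5}

We rescale the cross-section by $y=d\eta$ and work in $S\doteq\R\times(-1,1)$. In the
variables $(x,\eta)$ the operator $L^1$ takes the form
$$
L_d=\sum_{|\nu|\le4}l_\nu(\eta,d)\,\partial^\nu ,
$$
with coefficients that are smooth on $[-1,1]\times[d_0,d_1]$. For a variable half-width $d(x)$
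we define
$$
\LL\doteq\sum_{|\nu|\le4}l_\nu\big(\eta,d(x)\big)\,\partial^\nu .
$$
For $n\in\Z$ let $Q_n\doteq(n,n+1)\times(-1,1)$ and $[\phi]_{k,n}\doteq\|\phi\|_{H^k(Q_n)}$.
We introduce the Banach spaces
\begin{align*}
X&\doteq\Big\{\phi\in H^4_{\rm loc}(\overline S):\ \phi=\phi_\eta=0\text{ on }\partial S,\ \
\|\phi\|_X\doteq\sup_n\,[\phi]_{4,n}<\infty\Big\},\\
Y&\doteq\Big\{f\in L^2_{\rm loc}(\overline S):\ \|f\|_Y\doteq\sup_n\,[f]_{0,n}<\infty\Big\}.
\end{align*}

\begin{theorem}\label{local}
Assume \eqref{H}. There are $\beta,\eps_1,C_1>0$ with the following property. If
$d_0\le d(x)\le d_1$ and $|d'(x)|\le\eps_1$ for all $x$, then $\LL:X\to Y$ is an isomorphism,
and
\begin{equation}\label{weighted}
\sup_n\,w_n[\phi]_{4,n}\le C_1\sup_n\,w_n[\LL\phi]_{0,n}\qquad\forall\phi\in X
\end{equation}
for every bounded positive sequence $(w_n)$ such that $w_n\le e^{\beta|n-k|/2}w_k$ for all
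$n,k\in\Z$.
\end{theorem}

\begin{proof}
\underline{Step 1: Constant width.} Let $d$ be constant, $\phi\in X$, $n\in\Z$ and
$0<\beta\le1$. Put $\theta(x)\doteq1/\cosh\beta(x-n)$. Then
$\theta\phi\in H^4(S)\cap H^2_0(S)$. Since $|\theta\,(1/\theta)^{(j)}|\le\beta$ for
$1\le j\le4$, the Leibniz rule applied to $\phi=\theta^{-1}(\theta\phi)$ gives
$$
\|\theta L_d\phi-L_d(\theta\phi)\|_{L^2(S)}\lesssim\beta\,\|\theta\phi\|_{H^3(S)} .
$$
We fix $\beta$ so small that this term can be absorbed in \eqref{L2est}. Then
$\|\theta\phi\|_{H^4(S)}\lesssim\|\theta L_d\phi\|_{L^2(S)}$, whence
\begin{equation}\label{conv}
[\phi]_{4,n}\lesssim\sum_{k\in\Z}e^{-\beta|n-k|}\,[L_d\phi]_{0,k}\qquad\forall n\in\Z .
\end{equation}

Given $f\in Y$, Theorem~\ref{L2} provides $\phi_k\in H^4(S)\cap H^2_0(S)$ with
$L_d\phi_k=f\,\mathbf 1_{Q_k}$. By \eqref{conv} we have
$[\phi_k]_{4,n}\lesssim e^{-\beta|n-k|}\|f\|_Y$. Hence $\sum_k\phi_k$ converges in
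$H^4_{\rm loc}(\overline S)$ to some $\phi\in X$ with $L_d\phi=f$. Thus $L_d$ maps $X$ onto
$Y$.

\medskip
\underline{Step 2: Freezing the width.} Now let $|d'|\le\eps_1$. On $Q_k$ we have
$|d(x)-d(n)|\le\eps_1(1+|n-k|)$, and therefore
$$
[L_{d(n)}\phi]_{0,k}\le[\LL\phi]_{0,k}+C\eps_1(1+|n-k|)\,[\phi]_{4,k}.
$$
We apply \eqref{conv} with the constant $d(n)$ and multiply by $w_n$. This gives
$$
w_n[\phi]_{4,n}\lesssim\sum_{k\in\Z}e^{-\beta|n-k|/2}
\Big(w_k[\LL\phi]_{0,k}+\eps_1(1+|n-k|)\,w_k[\phi]_{4,k}\Big).
$$
The quantity $\sup_kw_k[\phi]_{4,k}$ is finite. For $\eps_1$ small it can be absorbed on the
left, and we obtain \eqref{weighted}.

\medskip
\underline{Step 3: Surjectivity.} The half-widths $(1-t)d_0+t\,d(x)$, $t\in[0,1]$, all satisfy
the hypotheses of the theorem. The corresponding operators depend continuously on $t$ in the
operator norm, and they obey \eqref{weighted} with $w_n\equiv1$. For $t=0$ the operator is
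onto, by Step~1. The method of continuity completes the proof.
\end{proof}

\section{Leray's problem}\label{sec6}

We map the channel \eqref{channel} onto $S$ by $\eta=(y-h(x))/d(x)$. Let
$$
\Psi(\eta,d)\doteq\int_0^{d\eta}U_d(s)\,ds
$$
be the stream function of the Poiseuille flow with half-width $d$ and flux $\Phi$. We look for
a solution of \eqref{psi} of the form
\begin{equation}\label{ansatz}
\psi=\Psi\big(\eta,d(x)\big)+\phi(x,\eta).
\end{equation}
For every $d$ we have $\Psi(\pm1,d)=\pm\Phi/2$ and $\Psi_\eta(\pm1,d)=0$. Hence the boundary
conditions in \eqref{psi} become $\phi=\phi_\eta=0$ on $\partial S$. We write the differential
equation in \eqref{psi} as
\begin{equation}\label{eqphi}
\LL\phi+R(\phi)=0\qquad\text{in }S,
\end{equation}
which defines the remainder $R$.

\begin{lemma}\label{rem}
There is $C_2>0$ such that, if $\eps,\delta\le1$, $n\in\Z$ and
$[\phi]_{4,n},[\widetilde\phi]_{4,n}\le\delta$, then
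\begin{equation}\label{Rest}
[R(0)]_{0,n}\le C_2\,\eps,\qquad
[R(\phi)-R(\widetilde\phi)]_{0,n}\le C_2(\eps+\delta)\,[\phi-\widetilde\phi]_{4,n}.
\end{equation}
\end{lemma}

\begin{proof}
Under the change of variables, $\partial_y$ becomes $d^{-1}\partial_\eta$ and $\partial_x$
becomes $\partial_x-d^{-1}(h'+\eta d')\partial_\eta$. Let $q(x)\in\R^8$ collect the
derivatives of $h$ and $d$ of orders $1$ to $4$, so that $|q|\lesssim\eps$. The viscosity is a
smooth function of the second derivatives of $\psi$. Consequently, the left-hand side of the
equation in \eqref{psi} has the form
$$
F(q,\phi)=\sum_{|\nu|=4}A_\nu\,\partial^\nu\phi
+\sum_{|\nu|=|\nu'|=3}B_{\nu\nu'}\,\partial^\nu\phi\,\partial^{\nu'}\phi
+\sum_{|\nu|=3}E_\nu\,\partial^\nu\phi+E_0 .
$$
The coefficients $A_\nu,B_{\nu\nu'},E_\nu,E_0$ are smooth functions of $\eta$, $d$, $q$ and
the derivatives of $\phi$ of order at most two. When $q$ is set equal to zero, this expression
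coincides at each point with the one for the straight strip of half-width $d(x)$. Therefore
$F(0,0)=0$ and $D_\phi F(0,0)=\LL$. The first of these facts gives the first inequality in
\eqref{Rest}.

For the second, put $v\doteq\phi-\widetilde\phi$ and $\phi^t\doteq\widetilde\phi+tv$. Then
$$
R(\phi)-R(\widetilde\phi)=\int_0^1\big(D_\phi F(q,\phi^t)-D_\phi F(0,0)\big)v\,dt .
$$
Recall that $H^4(Q_n)$ embeds in $C^2(\overline{Q_n})$ and in $W^{3,4}(Q_n)$. Hence the
integrand is pointwise bounded by a constant times
$$
(\eps+\delta)\sum_{j\le4}|\nabla^jv|+|\nabla^3\phi^t|\,|\nabla^3v|
+\big(|\nabla^4\phi^t|+|\nabla^3\phi^t|^2+|\nabla^3\phi^t|\big)\,\|v\|_{C^2(\overline{Q_n})}.
$$
By the same embeddings and H\"older's inequality, the $L^2(Q_n)$-norm of this function is
$\lesssim(\eps+\delta)[v]_{4,n}$.
\end{proof}

We now fix $\delta\in(0,1]$, and then $\eps_0\in(0,\min\{1,\eps_1\}]$, in such a way that
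\begin{equation}\label{small}
C_1C_2(\eps_0+\delta)\le\tfrac12,\qquad C_1C_2\,\eps_0\le\tfrac12\,\delta .
\end{equation}

\begin{lemma}\label{decay}
Let $\eps\le\eps_0$ and $N\in\Z$. Suppose that $\phi$ and $\widetilde\phi$ belong locally to
$H^4$ and solve \eqref{eqphi} for $x>N$, that they vanish together with their
$\eta$-derivatives on the walls, and that $[\phi]_{4,n},[\widetilde\phi]_{4,n}\le\delta$ for
all $n\ge N$. Then
$$
[\phi-\widetilde\phi]_{4,n}\lesssim e^{-\beta(n-N)/2}\,[\phi-\widetilde\phi]_{4,N}
\qquad\forall n\ge N .
$$
\end{lemma}

\begin{proof}
Let $\chi(x)$ be a smooth function equal to $0$ for $x\le N+\frac13$ and to $1$ for
$x\ge N+\frac23$. Set $v\doteq\chi(\phi-\widetilde\phi)\in X$. Then $\LL v=0$ on $Q_n$ for
$n<N$, and $[\LL v]_{0,N}\lesssim[\phi-\widetilde\phi]_{4,N}$. For $n>N$, \eqref{eqphi} and
\eqref{Rest} give
$$
[\LL v]_{0,n}\le C_2(\eps+\delta)\,[v]_{4,n}.
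$$
We apply \eqref{weighted} with $w_n=\min\{e^{\beta(n-N)/2},M\}$, where $M\ge1$. In view of
\eqref{small}, we obtain
$$
\sup_nw_n[v]_{4,n}\le C\,[\phi-\widetilde\phi]_{4,N}+\tfrac12\sup_nw_n[v]_{4,n}.
$$
The supremum is finite. We absorb the last term and let $M\to\infty$.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{leray}
Assume \eqref{H}, and let $\Phi>0$ and $0<d_0\le d_1$ be arbitrary. There are
$\eps_0,\delta,\beta,C>0$, depending only on $\mu,\Phi,d_0,d_1$, such that the following holds
in every channel \eqref{channel} with $\eps\le\eps_0$.
\begin{itemize}
\item[{\rm(i)}] Problem \eqref{NS} has exactly one solution, up to a constant in the pressure,
whose stream function is of the form \eqref{ansatz} with $\|\phi\|_X\le\delta$. This solution
satisfies $\|\phi\|_X\le C\eps$.
\item[{\rm(ii)}] Suppose that $\CC$ has straight outlets, and let $\U_+$ and $\U_-$ be the
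Poiseuille flows of flux $\Phi$ in the right and the left outlet. Then, for all integers
$n\ge\ell$,
$$
\|\U-\U_\pm\|_{H^3(\CC\cap\{n<\pm x<n+1\})}\le C\eps\,e^{-\beta(n-\ell)/2}.
$$
\end{itemize}
In particular, Leray's problem is solvable in such a channel.
\end{theorem}

\begin{proof}
(i) By Theorem~\ref{local}, equation \eqref{eqphi} is equivalent in $X$ to
$$
\phi=\mathsf M(\phi)\doteq-\LL^{-1}R(\phi),
$$
and $\|\LL^{-1}\|\le C_1$. By \eqref{Rest} and \eqref{small}, the map $\mathsf M$ has Lipschitz
constant at most $\frac12$ on the ball $\|\phi\|_X\le\delta$. Moreover,
$\|\mathsf M(0)\|_X\le C_1C_2\eps\le\delta/2$. Thus $\mathsf M$ is a contraction of this ball
into itself. Its unique fixed point satisfies $\|\phi\|_X\le2C_1C_2\eps$. The associated
velocity belongs to $H^3_{\rm loc}(\overline\CC)$, and the pressure is recovered from
\eqref{NS}$_1$.

(ii) Let $\widetilde\CC$ be the straight, possibly tilted, strip that extends the right
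outlet. It is of the form \eqref{channel}, with $\widetilde h$ affine and $\widetilde d$
constant, and its rate of variation does not exceed $\eps$. Let $\widetilde\phi$ be the
solution given by (i) in $\widetilde\CC$.

For this strip, the coefficients of \eqref{eqphi} do not depend on $x$. By Lemma~\ref{decay},
two solutions in the ball $\|\phi\|_X\le\delta$ coincide; we claim that $\widetilde\phi$ is
independent of $x$. To see this, observe that for constant $\widetilde d$ the isomorphism
$\LL$ commutes with translations in $x$, and so does $R$. Hence $\mathsf M$ maps functions of
$\eta$ alone to functions of $\eta$ alone. The iterates $\mathsf M^j(0)$ converge to
$\widetilde\phi$, which proves the claim.

Thus $\widetilde\phi$ describes a flow that is parallel to the walls of $\widetilde\CC$ and
depends only on the distance from its axis, taken with sign. The equations are invariant under
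rotations, so by Section~\ref{sec2} this flow is $\U_+$.

For $x>\ell$, the functions $\phi$ and $\widetilde\phi$ solve the same equation, and both have
norm at most $\min\{\delta,2C_1C_2\eps\}$ in $X$. Lemma~\ref{decay}, with $N=\ell$, gives
$$
[\phi-\widetilde\phi]_{4,n}\lesssim\eps\,e^{-\beta(n-\ell)/2}\qquad\forall n\ge\ell .
$$
The change of variables is affine in the outlet, so this is the stated bound for $\U-\U_+$.
The left outlet is treated in the same way, since the proof of Lemma~\ref{decay} applies
without change to a half-strip $x<N$.
\end{proof}

Taking $h\equiv0$ and $d$ constant, so that $\eps=0$, we obtain a local uniqueness result in
which no condition at infinity is imposed.

\begin{corollary}\label{isolated}
Assume \eqref{H}, and let $\Phi>0$. In a straight strip, the Poiseuille flow is the only
solution of \eqref{NS} whose stream function satisfies $\|\psi-\Psi\|_X\le\delta$. In
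particular, no branch of steady flows, periodic in $x$ or not, bifurcates from it in $X$ at
any positive flux.
\end{corollary}

\begin{proof}
The first assertion is Theorem~\ref{leray}(i). The second follows because all the constants
above, and hence $\delta$, can be chosen uniformly when $\Phi$ ranges over a compact subset of
$(0,\infty)$.
\end{proof}

Our last statement concerns only an outlet. It therefore applies to channels of any shape.

\begin{corollary}\label{outlet}
Assume \eqref{H}, and let $\Phi>0$. Let $\U$ solve the equations in \eqref{NS} in the
half-strip $\{x>0,\ |y|<d\}$, with no slip on the walls and with flux $\Phi$. If
$[\psi-\Psi]_{4,n}\le\delta$ for all large $n$, then $[\psi-\Psi]_{4,n}=O(e^{-\beta n/2})$ as
$n\to\infty$. The same holds in an upstream outlet.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{decay} in the straight strip, with $\phi=\psi-\Psi$, $\widetilde\phi=0$ and
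$N$ large.
\end{proof}

\end{document}
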